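# The 331 hyperbolic Coxeter 4-polytopes with seven facets: a proof by hand

Claude

*Autonomous unpublished manuscript*

## Introduction

**Theorem.** *Up to isometry there are exactly 331 finite-volume hyperbolic Coxeter 4-polytopes with seven facets. Of these, 40 are compact and 291 are not.*

**Previous work.** The theorem is due to Ma and Zheng [MZ], and theirs is the only proof I know. Starting from a census of 31 combinatorial types, they generate 20,481 candidate matrices in over 25 hours of computer time. They then solve polynomial systems for these by computer algebra. The same method was used in dimension five in 2026 [GMZZ]. Earlier, Tumarkin classified the compact polytopes [T1] and the pyramids [T2], and Roberts [R] found some of the others. The type of §5 is also excluded in [FT]. None of these results is used here.

**What is new.** We prove the whole theorem without a computer search, using three ideas.

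1. Every type except the pyramid is encoded by a set $S$ of at most three vertices of a heptagon.
2. Of the 331 polytopes, 283 are twice truncated simplices. They require no equation and are counted by multiplying small numbers.
3. In a singular six-node Coxeter diagram, the weighted number of perfect matchings is even. This replaces the search in all remaining types but one, which reduces to an angle sum in the plane.

The proof still has cases, but each can be checked with a pocket calculator. The resulting counts agree with those of [MZ].

| Type | Polytopes | Compact | Section |
|---|---|---|---|
| pyramid | 13 | 0 | 2 |
| $S=\{0,1,2\}$ | 283 | 29 | 3 |
| $S=\emptyset$ | 0 | 0 | 5 |
| $S=\{0\}$ | 2 + 8 | 8 | 6 |
| $S=\{0,1\}$ | 0 + 4 + 1 | 0 | 7 |
| $S=\{0,2\}$ | 1 + 11 + 8 | 3 | 8 |

The use of Gale diagrams follows Esselmann [E] and Tumarkin. Our caps correspond to Kaplinskaya's prisms [K]; compare also [C]. The quantity $h$ in §4 is, up to sign, Vinberg's local determinant. The congruence behind the parity lemma is classical for even lattices, but I have not seen it applied to this problem.

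## 1. Notation and classical facts

Polytopes include their ideal vertices. A *node* is an outward facet normal $u\in\mathbb R^{4,1}$ with $\langle u,u\rangle=2$. The *weight* of a pair is $w_{uv}=-\langle u,v\rangle$. Facets meeting at angle $\pi/m$ have *label* $m_{uv}=m$ and weight $\omega_m=2\cos(\pi/m)$. Thus $\omega_2,\dots,\omega_6$ are $0,1,\sqrt2,\varphi,\sqrt3$, where $\varphi$ is the golden ratio. Parallel facets have weight 2.

We write $u\sim v$, and call the nodes *joined*, if $w_{uv}>0$. An edge is *heavy* if its label is at least 4. The path with labels $k,l,\dots$ is $[k,l,\dots]$. A set of nodes is *elliptic* if its Gram matrix is positive definite. It is *parabolic* if it is connected, positive semidefinite and singular.

**(F1) Coxeter's lists** [H, Ch. 2].

- The connected elliptic triples are $[3,3],[3,4],[3,5]$.
- The parabolic triples are $[4,4]$, $[6,3]$ and the triangle $(3,3,3)$.
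- The connected elliptic or parabolic 4-sets are $[3,3,3]$, $[3,3,4]$, $[3,3,5]$, $[3,4,3]$, $[4,3,4]$, the stars with labels $3,3,3$ or $3,3,4$, and the square with all labels 3.

The other connected triples with finite labels are called *Lannér*. A Lannér path is $[3,\ge7]$ or $[\ge4,\ge5]$. So **if its labels are at most 5, both are heavy and one is 5.**

**(F2) Tetrahedra** [H, §6.9]. A *tetrahedron* is an indefinite 4-set whose triples are elliptic or parabolic. Those with no parabolic triple are $[3,5,3]$, $[5,3,4]$, $[5,3,5]$, the star with labels $5,3,3$, and the squares with one heavy edge or two opposite ones, of labels at most 5.

Those with one or two parabolic triples arise by attaching a node $x$ to a parabolic triple $abc$ as below. Here $a_k$ means $m_{xa}=k$, and paths are read in the order $a,b,c$.

| $abc$ | One parabolic triple | Two parabolic triples |
|---|---|---|
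| $(3,3,3)$ | $a_3,\ a_4,\ a_5$ | $a_3b_3$ |
| $[4,4]$ | $a_3,\ b_3,\ a_3c_3$ | $a_4,\ a_4c_3$ |
| $[6,3]$ | $c_3,\ c_4,\ c_5$ | $c_6,\ a_3,\ b_3,\ a_3c_k\ (k=3,4,5)$ |

**(F3) Vinberg's theorems** [V, §§2–3]. A connected symmetric matrix of signature $(4,1)$, with diagonal 2 and other entries $\le0$, is the Gram matrix of an acute-angled polytope in $\mathbb H^4$. Its faces in $\mathbb H^4$ correspond to the elliptic sets. An orthogonal union of parabolic sets of total rank 3 is the set of facets at an ideal vertex. In finite volume all ideal vertices arise in this way.

**(F4) Mostow–Prasad rigidity** [P]. A finite-volume Coxeter polytope in $\mathbb H^4$ is determined by its labels, non-adjacent facets being labelled $\infty$.

We also use two elementary remarks. The null vector of a parabolic set is a positive combination of its nodes, and represents a common ideal point of these facets. In a linear relation $\sum\lambda_uu=\sum\mu_vv$ with positive coefficients and disjoint sides, the common value has norm $\le0$, so **neither side is elliptic**.

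## 2. The combinatorial types

By (F3), a vertex lies on four facets, on five (a parallel pair and a parabolic triple), or on six (three parallel pairs).

**Pyramids.** In the last case the polytope is a pyramid over a cube. Its base is joined to each parallel pair, with labels $k_i\le l_i$ and $l_i\ge3$. The condition at the other vertices is that the star with labels $l_1,l_2,l_3$ occurs in (F1). There are two choices of $k_i$ for $l_i=3$, and three for $l_i=4$. This gives $4+3\cdot3=\mathbf{13}$ diagrams. Each is realized in the upper half-space by a unit hemisphere and a rectangular box.

From now on no vertex lies on six facets. For $i\in\mathbb Z/7$ put
$$T_i=\{i-1,i,i+1\},\qquad U_i=\{i+3,i+4\}.$$

**Proposition 1.** *The nodes can be numbered by $\mathbb Z/7$ so that the following holds for one of the sets $S$ in the table. Each $i\in S$ is either a* cusp, *meaning that $T_i\cup U_i$ is a vertex with components $T_i$ and $U_i$, or a* gap, *meaning that the facets in $U_i$ are disjoint. The other vertices are exactly the free 4-sets. Here a set is* free *if it contains no set from the table and no $T_i$ with $i$ a cusp.*

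| $S$ | Forbidden sets |
|---|---|
| $\emptyset$ | $T_0,\dots,T_6$ |
| $\{0\}$ | $U_0,\ T_1,\ T_2,\ T_5,\ T_6$ |
| $\{0,1\}$ | $U_0,\ U_1,\ T_2,\ T_6,\ \{6,0,1,2\}$ |
| $\{0,2\}$ | $U_0,\ U_2,\ T_1$ |
| $\{0,1,2\}$ | $U_0,\ U_1,\ U_2,\ \{6,0,1,2\},\ \{0,1,2,3\}$ |

*The triples in the table are Lannér, and the 4-sets are tetrahedra.*

*Proof.* We use Gale duality [G, §5.4]. The linear relations among the nodes form a plane, on which the coefficient of $u$ is a functional $g_u$. A set $J$ of facets has no common point exactly when the $g_u$, $u\notin J$, lie in an open half-plane. It is the set of all facets through a point exactly when these $g_u$ have a strictly positive dependence. The configurations that come from polytopes are those with at least two vectors in every open half-plane.

No $g_u$ vanishes, since no vertex lies on six facets. Opposite pairs of vectors correspond to vertices on five facets. The null vectors of the two components of such a vertex are proportional. Hence the line through the pair splits the other five vectors as $2|3$, according to the components. Vectors of equal direction can be separated slightly without changing the type.

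Rotate a line about the origin through a half-turn, and call the crossing of a vector an *event*. Between events the split is $3|4$ or $2|5$. A $2|5$ split lies between two $3|4$ splits, and exchanging the two events that bound it turns it into a $3|4$ split. The double event at an opposite pair also lies between two $3|4$ splits, and can be separated so that the new split is $3|4$. These operations involve disjoint pairs of events.

Afterwards every split is $3|4$. So the vectors alternate with their negatives around the circle, as in a regular heptagon. Number them cyclically. The splits are $T_i|\text{rest}$, bounded by the events $i\pm2$. Let $S$ index the splits we created. Undoing an exchange gives the split $U_i|\text{rest}$, which is a gap. Undoing a separation gives a cusp.

The pairs $\{i-2,i+2\}$, $i\in S$, are disjoint, so no two elements of $S$ differ by $\pm3$. Up to symmetry this leaves the five sets listed. A set has no common point exactly when it contains a side of an original split, and this gives the table. The listed triples and 4-sets have no common point, so they are indefinite. Their proper subsets are free or parabolic. ∎

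Free triples are therefore elliptic, and free 4-sets are elliptic or parabolic. **Phrases such as "the path $abcd$ gives" always mean that (F1) is applied to a free set.**

**Lemma 2 (existence).** *Suppose seven vectors of norm 2 span $\mathbb R^{4,1}$, have pairwise products $\le0$, and form a connected diagram. Suppose that, for one of the types above, each prescribed vertex has a Coxeter diagram of the prescribed kind. Then the vectors bound a finite-volume Coxeter polytope of that type.*

*Proof.* By (F3), each prescribed vertex is a finite or ideal vertex of the projective polytope they bound, with the prescribed edges. Each such edge ends at another prescribed vertex. The graph of a polytope is connected, so there are no other vertices. ∎

## 3. Twice truncated simplices: $S=\{0,1,2\}$

Write $T=\{0,1,2\}$, $x=6$, $y=3$, $p=4$, $q=5$, $X=T\cup\{x\}$ and $Y=T\cup\{y\}$. A *cap* of a tetrahedron is a way to attach a node that is orthogonal to each parabolic triple and forms an elliptic or parabolic set with each other triple. Proposition 1 says:

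1. $X$ and $Y$ are tetrahedra, with caps $p$ and $q$.
2. For distinct $s,t\in T$, the set $\{x,y,s,t\}$ is elliptic, parabolic, or a parabolic triple together with an isolated $x$ or $y$.

If $\{x,s,t\}$ is parabolic, then $y$ is joined only to the third node of $T$. So each of $X,Y$ has at most one parabolic triple besides $T$.

**All such data are realized.** The matrix of $X\cup Y$ is indefinite. A set in (2) is either definite or has a null vector not orthogonal to the fifth node. Hence the signature is $(4,1)$. Choose $n_X\perp X$ and $n_Y\perp Y$ with $\langle n_X,y\rangle=\langle n_Y,x\rangle=-1$.

The inverse Gram matrix of $X$ has entries $\le0$, being the Gram matrix of the vertices of a finite-volume tetrahedron. So the cap is realized by $p=p_X+\lambda n_X$, where $\lambda>0$ and $p_X$ is a nonnegative combination of $X$ of norm $\le0$. The same holds for $q$.

Likewise, some nonnegative combination $z$ of $X$ is orthogonal to $T$ and has $\langle z,x\rangle=-1$. Then $z=n_Y+\mu n_X$ with $\mu\ge0$, and $\langle z,n_X\rangle=0$ gives $\langle n_X,n_Y\rangle\le0$. Thus $\langle p,y\rangle$, $\langle q,x\rangle$ and $\langle p,q\rangle$ are $\le0$, and Lemma 2 applies.

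**Counting caps.** By (F1), a node can be joined to $[5,3]$ only at the last node, by label 3. It can be joined to $[4,3]$ by only one edge, of label 3 at any node or label 4 at the last. This gives the following numbers. A cap is *compact* if it creates no parabolic set.

| Tetrahedron | $[3,5,3]$ | $[5,3,4]$ | $[5,3,5]$ | star | square $5333$ | square $4333$ |
|---|---|---|---|---|---|---|
| Caps | 4 | 3 | 1 | 4 | 3 | 7 |
| Compact caps | 4 | 2 | 1 | 3 | 3 | 3 |

With one parabolic triple, a cap can be joined only to the fourth node. There are 3 caps if the triple is $[4,4]$. Otherwise there are $4,2,1$ caps according as the fourth node is attached by label $3,4,5$. With two parabolic triples there is one cap.

We now list the diagrams $X\cup Y$ and multiply the numbers of caps. If a symmetry exchanges $x$ and $y$, we count unordered pairs.

**(a) $T$ is the only parabolic triple.** Apply (2) to pairs of entries in the first list of (F2). Unless stated otherwise, $x\not\sim y$.

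| $T$ | Attachments of $(x,y)$ | Count |
|---|---|---|
| $(3,3,3)$ | $(a_3,a_3),\ (a_3,a_4)$ | $10+8$ |
| | $(a_3,b_3)$ with $m_{xy}=2,3$ | $10+10$ |
| | $(a_3,b_4),\ (a_3,b_5),\ (a_4,b_4)$ | $8+4+3$ |
| $[6,3]$ | $(c_3,c_3),\ (c_3,c_4)$ | $10+8$ |
| $[4,4]$ | two equal entries | $3\cdot6$ |
| | $(a_3,c_3)$ with $m_{xy}=2,3,4$ | $3\cdot6$ |
| | two different entries | $3\cdot9$ |

The total is 134.

**(b) $T$ is parabolic and $X$ has a second parabolic triple.** Up to symmetry this triple is $\{x,a,b\}$, and $y$ is attached as $c_l$. (The attachment $c_6$ for $x$ forces $a_3$ for $y$, and then we exchange $x$ and $y$.)

| $T$ | $x$ | $l$ | Count |
|---|---|---|---|
| $(3,3,3)$ | $a_3b_3$ | $3,4,5$ | 7 |
| $[4,4]$ | $a_4$ | $3,4$ | 4 |
| | $a_4c_3$ | $3$ | 3 |
| $[6,3]$ | $a_3$ | $3,4,5,6$ | 8 |
| | $b_3$ | $3,4,5$ | 7 |
| | $a_3c_3$ | $3,4$ | 6 |
| | $a_3c_4$ | $3$ | 4 |

The total is 39.

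**(c) $T$ is elliptic and $X$ has a parabolic triple $C$.** Then $y$ is joined only to the node of $X\setminus C$. Exactly one 4-set containing $y$ is indefinite. If $X$ is not a path, an indefinite such 4-set forces an indefinite path, which the symmetry of $X$ duplicates. So $X$ is a path, and $X\cup Y$ is
$$[4,4,3,5],\quad[4,4,3,6],\quad[6,3,5,3]\quad\text{or}\quad[6,3,3,6].$$
The total is $9+6+4+10=29$.

**(d) All triples are elliptic.** We need exactly two tetrahedra in a connected triangle-free graph on five nodes. There are six such graphs.

- *Star.* It contains zero or three tetrahedra.
- *Path.* It is $[3,5,3,4]$ or $[3,5,3,5]$. These give $12+4$ polytopes, of which $8+4$ are compact.
- *Fork.* Its 3-star must carry a 5, and on a short leg, since on the long leg it gives three tetrahedra. The long leg is then $[3,4]$ or $[3,5]$. These give $12+4$ polytopes, of which $6+3$ are compact.
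- *Pentagon.* Its labels are $5,3,4,3,3$. It gives 12 polytopes, of which 8 are compact.
- *Square with a tail.* A heavy side adjacent to the tail gives one or three tetrahedra. Otherwise we need label 4 on the tail and 5 on a far side. This gives 9 noncompact polytopes.
- *$K_{2,3}$.* It must have exactly one heavy edge, of label 4. This gives $7\cdot8/2=28$ noncompact polytopes.

The total is 81. Altogether this section gives $134+39+29+81=\mathbf{283}$ polytopes, of which **29** are compact.

## 4. Parity and Lannér triples

Fix an extension $\nu$ of the 2-adic valuation to the algebraic numbers, with $\nu(2)=1$. Call $z$ *even* if $\nu(z)\ge1$.

**Lemma 3 (parity).** *Suppose a six-node diagram has algebraic integer weights and a singular Gram matrix. Then*
$$H=\sum w_{ab}w_{cd}w_{ef},$$
*summed over the perfect matchings, is even.*

*Proof.* Expand the determinant over permutations, modulo 4. A permutation with an odd cycle has at least two of them. Each supplies a factor 2: a fixed point by its diagonal entry, and a longer cycle by its two orientations.

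The permutations with only even cycles correspond to ordered pairs of perfect matchings, so their weight products sum to $H^2$. Their sign is $-1$ except for cycle type $4+2$. Terms of that type come in equal pairs, so their sign is irrelevant. Thus $0=\det\equiv-H^2\pmod4$. ∎

Any six nodes are linearly dependent, so the lemma applies whenever they include no gap pair. We write $H_u$ for the sum with the node $u$ omitted.

**Lemma 4.** *(a) We have $\nu(\omega_m)=2/m$ for $m=4,8,16,\dots$, and $\nu(\omega_m)=0$ for all other $m\ge3$.*

*(b) Let $m\ge7$, and let $c$ be $0$ or a product of factors $\sqrt2$ and $\varphi$. Then $\nu(\omega_m+c)\le\frac12$. If $c=1$ or $c=\varphi$, then $\nu(\omega_m+c)\le\frac14$.*

*Proof.* For a root of unity $\xi\ne-1$, the value $\nu(1+\xi)$ is $2/n$ if the order $n$ of $-\xi$ is a power of 2, and is 0 otherwise. This gives (a), and hence (b) when $\nu(c)>0$.

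Modulo 2, a power of $\varphi$ equals $2\cos\theta$ with $\theta=\pi/3$, $\pi/5$ or $2\pi/5$. With $\alpha=\pi/m$,
$$2\cos\alpha+2\cos\theta=e^{-i\alpha}(1+e^{i(\alpha+\theta)})(1+e^{i(\alpha-\theta)}).$$
Since $e^{2i\theta}$ has odd order, at most one factor has positive valuation. Finally $0<|\alpha\pm\theta|<\pi$, and $|\alpha\pm\theta|<\pi/2$ for the first two values of $\theta$. ∎

We also use that a sum of two different numbers among $1,\sqrt2,\varphi$ has valuation 0, and that $\nu(1+\sqrt3)=\frac12$.

**Folding.** Call $b,b'$ *twins* in a subdiagram if they have equal weights to all its other nodes. Replacing $b'$ by a multiple of $b'-b$ doubles the label $m_{bb'}$ and detaches $b'$ from the other nodes. Singularity is unaffected.

**Lannér triples.** For a Lannér triple $T=\{a,b,c\}$, the inverse Gram matrix is $-Q/2D$, where
$$D=w_{ab}^2+w_{ac}^2+w_{bc}^2+w_{ab}w_{ac}w_{bc}-4>0,$$
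$$Q_{aa}=4-w_{bc}^2,\qquad Q_{ab}=2w_{ab}+w_{ac}w_{bc}.$$
For $u,v\notin T$ put $Q(u,v)=\sum_{s,t\in T}w_{us}Q_{st}w_{vt}$. The projections to the Euclidean plane $T^\perp$ satisfy
$$\langle\bar u,\bar v\rangle=\langle u,v\rangle+Q(u,v)/2D.\tag{1}$$

Put $h(T,a)=D/Q_{aa}$, also written $h(m_{ab},m_{ac};m_{bc})$. Let $T'$ be a disjoint Lannér triple in which only $v$ is joined to $T$. By (1), $T\cup T'$ is singular exactly when
$$Q(v,v)=4D\,h(T',v).\tag{2}$$
For a single joining edge $tv$ this reads
$$w_{tv}^2=4\,h(T,t)\,h(T',v).\tag{3}$$

The function $h$ increases in each label, and
$$h(k,2;m)=\frac{\omega_k^2}{4-\omega_m^2}-1,\qquad h(k,k;m)=h(k,2;2m).$$
We record some values.

- $h(3,2;m)=0.328,\ 1/\sqrt2,\ 1.137,\ \varphi,\ 2.150$ for $m=7,\dots,11$.
- $h(4,2;m)=1/\sqrt5,\ 1,\ 1.656,\ 1+\sqrt2$ for $m=5,\dots,8$.
- $h(4,3;m)=\sqrt2/3,\ 3/2,\ 2.827$ for $m=3,4,5$.
- $h(5,2;4)=0.309$ and $h(5,3;4)=1.953$.

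Every solution found below contains an elliptic 4-set and a Lannér triple, so rank at most 5 implies signature $(4,1)$. Its vertex conditions can be read off from (F1). To apply Lemma 2 we therefore check only the rank and the signs at the gaps.

## 5. The case $S=\emptyset$ is impossible

Here a set is free when it contains no three consecutive nodes.

**Every side of the heptagon is an edge.** If $3\not\sim4$, then $324$ and $354$ are Lannér paths. The free triples $\{2,3,5\}$ and $\{2,4,5\}$ make all their labels at most 5, hence heavy. This is impossible in $\{2,3,5\}$.

**No long diagonal is an edge.** Suppose $2\sim5$. Then $24,35,15,26$ are non-edges, and $1254$, $1256$, $3256$ are free paths. If $1\not\sim3$, one of $m_{12},m_{23}$ is 5, so $m_{56}=3$ and $4\sim6$. By symmetry we may therefore assume $4\sim6$. Then $m_{34}\le5$, so $m_{23},m_{34},m_{45}$ are heavy, and $14,36$ are non-edges.

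- If $1\sim3$, the path $1346$ is $[3,4,3]$ and $1\not\sim6$. Hence $m_{23}=m_{45}=5$ and $m_{12}=m_{25}=m_{56}=3$. So $H_0=\sqrt2+1$, which is not even.
- If $1\not\sim3$, then $m_{12}$ is heavy, $1\not\sim6$, and $H_0=w_{12}w_{34}$. Hence $m_{12}=m_{34}=4$ and $m_{45}=5$, contradicting the path $1254$.

**No two short diagonals that are edges cross.** Not all seven are edges, since the square $1346$ and its rotations would make every label 3. So suppose $2\sim4$, $3\sim5$ and $4\not\sim6$. Then $m_{45},m_{56}$ are heavy and one is 5. The paths $1245$ and $2356$ give $m_{24}=m_{35}=3$ and $m_{12},m_{23}\le4$. Hence $1\sim3$, so $1\not\sim6$, and
$$H_0=w_{56}(w_{12}w_{34}+w_{13}).$$

If $m_{13}$ is heavy, the paths $0134$, $1356$, $1245$ give $H_0=\sqrt2(1+\sqrt2)$. So $m_{13}=3$, and parity forces $m_{12}=m_{34}=3$. In turn, $m_{23}=4$, $m_{56}=4$ and $m_{45}=5$. Since $m_{01}\le5$, we have $0\sim2$. The path $T_0$ then has heavy labels, and the path $6023$ gives $m_{60}=4$ and $m_{02}=3$, so $m_{01}=5$. Now $H_6=\sqrt2\varphi^2+2\varphi+2w_{05}$ is not even.

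**No short diagonal is an edge.** Suppose $6\sim1$. Then $T_1$ and $T_6$ are paths. The path $5612$ shows that $m_{60},m_{01}$ are not both 4, say $m_{01}\ne4$. Since $H_6=w_{01}w_{23}w_{45}$, the labels $m_{23},m_{45}$ are $4,4$ or $4,8$ in some order.

Reflecting if necessary, assume $m_{23}=4$ and $2\not\sim4$. Then $m_{34}\ge5$. In
$$H_0=w_{12}w_{34}w_{56}+w_{16}w_{23}w_{45}$$
the second term has valuation at least $\frac34$, so the first does too. Thus $m_{12}$ or $m_{56}$ is 4. This gives $m_{12}\le4$, then $1\sim3$, then $m_{34}=5$, and then $m_{12}=m_{56}=4$. Now $m_{16}=3$, and parity gives $m_{45}=4$. Hence $4\sim6$, and $1346$ is a square with a heavy edge.

**The 7-cycle.** Call its sides $s_0,\dots,s_6$. By parity each triple $s_i,s_{i+2},s_{i+4}$ contains a label 4, so there are at least three such labels. No two are adjacent, so they lie on $s_0,s_2,s_4$, say. Then $s_1,s_3,s_5$ contains none, a contradiction.

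## 6. The case $S=\{0\}$

### 6.1. A cusp: two polytopes

The parallel nodes $3,4$ are orthogonal to $T_0$, so $T_2,T_5$ are the paths $123$, $456$. We have $0\sim1$, since otherwise the path $021$ has heavy labels and $T_0=[3,3]$. Similarly $6\sim0$.

Also $2\not\sim5$, and $24,35$ are not both edges. In either case all labels of $T_2,T_5$ would be heavy, giving a free path $[5,\cdot,\ge4]$.

For $T_0=\{r,s,t\}$ we now have $H_r\equiv w_{st}w_{23}w_{45}\pmod2$.

*Suppose $m_{23},m_{45}$ are not both 4.* Then $T_0=[4,4]$ and $\nu(w_{23}w_{45})\ge\frac12$. If $2\sim6$, the paths $1265$ and $3265$ give $m_{26}=m_{56}=3$. Then $m_{45}\ge7$, and $H_3=\sqrt2w_{45}(w_{12}+1)$ is not even. So $2\not\sim6$, and likewise $1\not\sim5$. Assume by symmetry that $3\not\sim5$. Then
$$H_4=\sqrt2w_{23}w_{56},\qquad H_3=\sqrt2(w_{12}w_{45}+w_{24}w_{56}).$$

- Let $2\sim4$ and $m_{23}=4$. The path $1245$ is $[5,3,3]$, so $m_{56}\ge7$ and $H_3$ is not even.
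- Let $2\sim4$ and $m_{23}\ne4$. Then $m_{45}=4$, and $H_4$ gives $m_{23}=m_{56}=8$. So $\nu(H_3)=\frac34$.
- Let $2\not\sim4$, and say $m_{45}\ne4$. Parity gives $m_{12},m_{23}\in\{4,8\}$ and $m_{45}=8$. By (3), $h(8,2;m_{56})$ must be $1.414$, $0.414$ or $0.207$. Its values are $0.138,\ 0.707,\ 1.471,\dots$

So $m_{23}=m_{45}=4$ and $m_{12},m_{56}\ge5$. Any edge between $T_2$ and $T_5$ other than $34$ would give a free path $[\ge5,\cdot,\ge4]$. Hence (3) gives $h(4,2;m_{12})\,h(4,2;m_{56})=1$, so $m_{12}=m_{56}=6$.

If $m_{60}=6$, then $T_1=[3,6]$ is not Lannér. By symmetry $T_0=[4,4]$. The remaining rank condition is that the null vectors of $T_0$ and $U_0$ are proportional. Pairing with the nodes 2 and 5 turns this into $m_{02}=m_{05}$. This label is 2 or 3, giving **2** polytopes.

### 6.2. A gap: eight polytopes

Write $o=0$, $x=3$, $y=4$, $A=\{a,a'\}=\{1,2\}$ and $B=\{b,b'\}=\{5,6\}$. The Lannér triples are $xA,oA,oB,yB$. Put $n=m_{aa'}$ and $m=m_{bb'}$.

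The labels at $o$ are at most 5, and heavy edges go from $o$ to at most one of $A,B$. Assume none goes to $B$. Then $oB$ is $[3,m]$ with $m\ge7$, or the triangle $(3,3,m)$ with $m\ge4$. Put $M=m$ or $M=2m$ respectively, so $M\ge7$.

**Step 1: $A\perp B$.** Suppose $a'\sim b$. Then $oB$ is a triangle, and $oaa'$ is a path with heavy labels. The path $aa'bb'$ gives $n=m=4$, so $m_{oa}=5$. The paths $aoby$ and $aob'y$ force $yB=(3,3,4)$, with $y$ joined to none of $o,a,a'$. Then $H_x=2\sqrt2+\varphi$ is not even.

**Step 2: $x\perp B$.** Suppose $x\sim b$. Then $oB$ is a triangle, $m\le5$, $x\not\sim o$, and
$$H_y=\omega_n+\omega_m(w_{oa}w_{xa'}+w_{oa'}w_{xa}).$$
A common neighbour of $o$ and $x$ in $A$ lies on a square, so both its labels are 3.

If there are two common neighbours, then $H_y\equiv\omega_n$. If there is one, then $n\ge7$ and Lemma 4(b) applies. If there is none, say $x\sim a'$, then Lemma 4(b) gives $n\le6$. So $a'xbb'$ is $[4,3,4]$, and again $H_y\equiv\omega_n$. In no case is $H_y$ even.

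**Step 3: the attachments to $A$.** Let $k,k'$ be the labels from $o$ to $a,a'$, and $l,l'$ those from $x$. After folding $B$ if $oB$ is a triangle, $H_y=\omega_MJ$, where
$$J=w_{xo}\omega_n+\omega_l\omega_{k'}+\omega_{l'}\omega_k.$$
So $\nu(J)\ge\frac34$.

Suppose $x\sim o$. We may assume $k'=l=2$. The star at $o$ gives $(m_{xo},k)=(3,3)$, $(3,4)$ or $(4,3)$. Correspondingly, $J=\omega_n+\omega_{l'}$ with $n\ge7$, or $J=\omega_n+\sqrt2\omega_{l'}$ with $n\ge5$, or $J=\sqrt2\omega_n+1$. Each has valuation at most $\frac12$. So $x\not\sim o$.

If $k,l\ge3$, the path $xaob$ gives $(k,l)\in\{(3,3),(3,4),(3,5),(4,3)\}$. The same holds for $(k',l')$. Up to exchanging $a$ and $a'$, the bound on $\nu(J)$ leaves three cases.

- **(α)** Either $k'=l'=2$, and we put $N=n$; or $(k',l')=(k,l)$, and we put $N=2n$. In both cases $N\ge7$.
- **(β)** $(k,k')=(4,2)$, $l'\in\{4,8\}$ and $n\ge5$.
- **(γ)** $(k,k')=(4,3)$, $(l,l')=(2,4)$ and $n\ge5$.

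Put $t_j=\omega_j^2-2$, $h_A=h(oA,o)$ and $h_B=h(3,2;M)$. In (β), equation (2) reads $h_B=(4-\omega_{l'}^2)/2D$. Since $h_B>0.32$, this forces $(l,l')=(2,4)$. In the three cases, (2) now becomes
$$\frac1{h_B}=\frac{t_N+t_l}{\omega_k^2},\qquad \frac1{h_B}=t_n,\qquad \frac1{h_B}=\frac{\omega_n}{\sqrt2}-1.\tag{4}$$

**Step 4: $y\perp A$.** For $k=3$ this is Step 2 with the roles exchanged. Let $k=4$, and suppose $y$ is joined to $A$. Then $n\in\{4,5\}$, and there is one joining edge, of label 3.

Suppose it ends at a node with label 4 to $o$, say $a$. Then $o$ and $y$ are not joined and have no common neighbour in $B$. So $obb'y$ is a path, $m\ge7$, and $H_x=\omega_nw_{yb'}+\omega_{k'}\omega_m$. The first term is $\sqrt2$, $2$ or $\varphi$, and it is $\varphi$ if $k'=2$. By Lemma 4, $H_x$ is not even.

Otherwise $y\sim a'$, $n=5$, and the labels from $y$ to $B$ are at most 3. Then $H_x=\varphi J'+\sqrt2\omega_m$, where $J'$ is the analogue of $J$ for $y,o,B$. After folding twins, either $J'=1$, or $m\ge7$ and $J'\in\{0,\omega_m+1\}$. Again $H_x$ is not even.

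**Step 5: solving.** Step 3 now applies with the roles exchanged, folding $A$ if necessary. Only case (α) can occur, so
$$1/h_A=t_M+t_j,\tag{5}$$
where $j\in\{3,4,5\}$ is the label from $y$ to $B$. The number $1/h_B=(2-t_M)/(t_M-1)$ equals $3.05,\ \sqrt2,\ 0.879,\ 1/\varphi$ for $M=7,8,9,10$. It is below $\frac12$ for $M\ge11$.

- In (γ), and in (α) with $k=4$, equation (4) gives $M\ge11$. Then (5) gives $h_A<1.5$, whereas $h_A\ge h(4,2;7)>1.6$.
- In (β), equation (4) gives $(n,M)=(8,8)$ or $(5,10)$. By (5), $j=3$ or $5$ respectively. The path $yboa$ excludes the latter.
- In (α) with $k=3$ the two sides play symmetric roles. By (4), $l=5$ is impossible. If $l=4$, then $M=N=8$, and hence $j=4$. If $l=j=3$, then $t_N(t_M-1)=1=t_M(t_N-1)$, so $M=N=10$.

Each of these values of $M$ or $N$ comes from either a path or a triangle. This gives $2+3+3=\mathbf8$ diagrams, all with elliptic vertices.

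To realize them, write $\mathbb R^{4,1}$ as the orthogonal sum of the planes of $A$ and $B$ and a timelike line. Complete the prescribed projections of $x,o,y$ to vectors of norm 2, using the same time direction. Equations (4) and (5) say that $x\perp o$ and $y\perp o$, and clearly $\langle x,y\rangle<0$.

## 7. The case $S=\{0,1\}$

### 7.1. Two gaps: no polytopes

Omit the node 4. We have Lannér triples $T=\{x,a,a'\}$ and $T'=\{y,b,b'\}$, and a tetrahedron $X=\{a,a',b,b'\}$ with no parabolic triple. All subsets containing none of these are free.

Suppose $a\not\sim a'$. Both nodes are joined to $\{b,b'\}$, so $xa,xa'$ are heavy and one has label 5. Then (F1) leaves no heavy edge in $X$, which is impossible. So $a\sim a'$, and likewise $b\sim b'$. Thus $X$ is a path $a'abb'$ or a square.

**$X=[3,5,3]$.** Then $x\not\sim a$ and $y\not\sim b$, so $m_{xa'},m_{yb'}\ge7$. Hence $H=\varphi w_{xa'}w_{yb'}$ is not even.

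**$X=[5,3,n]$ with $n=4,5$.** Then $y\not\sim a,a'$ and $m_{yb}\le3$, so $y\sim b'$. We have
$$H=\varphi(w_{xb}w_{yb'}+w_{xb'}w_{yb}+w_{xy}\omega_n)+w_{xa'}w_{yb'}.$$

If $x$ is joined to $b$ or $b'$, then (F1) gives $n=4$, $x\not\sim a$, $m_{xa'}=4$ and $x\not\sim y$. So $H=(\varphi+\sqrt2)w_{yb'}$ or $H=\varphi w_{yb}+\sqrt2w_{yb'}$. This is even only if $T'=[4,4]$, which is not Lannér.

If $x\sim y$, then $H=\sqrt2\varphi\omega_n+1$, or $H=\varphi\omega_n+c$ with $c\in\{0,1,\sqrt2,\varphi,2\}$. None of these is even.

So $ab$ is the only joining edge, and $h(T,a)h(T',b)=\frac14$. If $x\not\sim a'$, then $m_{xa}=n=4$. This requires $h(4,m_{yb};m_{yb'})=\varphi$, a value that does not occur. Otherwise parity gives $m_{xa'}=m_{yb'}=4$. Each factor is then $0.309$ or at least $1.5$, so the product is not $\frac14$.

**$X$ is a square**, with $a\sim b$ and $a'\sim b'$. All labels are at most 5. An edge $xb$ would give a free triangle or a heavy free square. So the only other possible joining edge is $xy$.

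If $ab$ is heavy, (F1) forces $m_{ab}=m_{xa'}=m_{yb'}=4$, $x\not\sim y$, and label 3 on the other edges. Then $H=2\sqrt2+1$. So $m_{ab}=m_{a'b'}=3$.

Assume $m_{aa'}\ge m_{bb'}$, so that $aa'$ is heavy. The labels at $y$ are at most 4, and at most 3 if $m_{aa'}=5$. Hence $T'$ is a triangle. If $x\sim y$, all labels at $x,y$ are 3, so $bb'$ is heavy and $H=3+w_{aa'}w_{bb'}$ is not even. Therefore
$$H=w_{xa}w_{yb}+w_{xa'}w_{yb'}.$$
Both terms lie in $\{0,1,\sqrt2,\varphi,2\}$. If one is 0, the other is 2, and then $T=[4,4]$. So they are equal, and two possibilities remain.

- *The diagram is symmetric under exchanging primed and unprimed nodes.* The antisymmetric part is positive definite. Singularity of the symmetric part means
$$(w_{aa'}+w_{xa}^2-2)(w_{bb'}+w_{yb}^2-2)=1.$$
The first factor is $\sqrt2-1$, $\varphi-1$, $\sqrt2$ or $\varphi$. The second is one of these or 1. The only solution is $\varphi(\varphi-1)=1$, and it produces a free path $[4,3,5]$.
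- *Up to symmetry, $m_{xa}=m_{yb'}=3$ and $m_{xa'}=m_{yb}=m_{aa'}=4$.* The determinant is $-20$ for $m_{bb'}=3$ and $-8$ for $m_{bb'}=4$.

### 7.2. A cusp and a gap: four polytopes

Let the cusp have components $C=\{c,d,e\}$ and $\{p,q\}$, and let $\{p,y\}$ be the gap. The tetrahedron $X=C\cup\{x\}$ has one parabolic triple, and $p$ is a cap of it. The Lannér triples are $T'=\{y,d,e\}$ and the path $T=qxc$, with labels $[r,k]$. We use $H=H_p$.

If $C=[4,4]$, then $k=3$ and $r\ge7$. Moreover $c$ is an end of $C$, since otherwise $T'$ has no heavy edge. So by (F2), $c$ is always the only neighbour of $x$ in $C$. Either $C$ is a triangle, or the path $cde$ is $[3,6]$ or $[4,4]$.

*Suppose $y$ is joined to $q$ or $x$.* Then $r,k\in\{4,5\}$. If $r=5$, (F1) forces $T'=(3,3,6)$ and $y\not\sim c,x$, so $H=\varphi+\sqrt3\omega_k$. If $r=4$, then $k=5$, and (F1) forces $C=[3,6]$ and $y\not\sim c,x$, so $H=\sqrt2w_{ye}+\sqrt3\varphi$. Neither value is even. Hence
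$$H=\omega_r(w_{yc}w_{de}+w_{yd}w_{ce}+w_{ye}w_{cd}).$$

*Suppose $y\sim c$.* Then $C$ is a path, $y\not\sim d$, $m_{yc}=3$ and $m_{ye}\in\{4,5\}$. The bracket is $\sqrt3+w_{ye}$, or it is $\sqrt2\varphi^2$ with $r\ge7$. Again $H$ is not even.

If $C$ is a triangle, parity makes $d,e$ twins, and folding reduces to the last case below. If $C$ is a path, (3) applies to the edge $cd$.

- $C=[4,4]$. Parity gives $m_{ye}\in\{4,8\}$. So $h(T',d)$ is $\frac32$ or exceeds 2. Then $h(3,2;r)$ is $\frac13$ or less than $\frac14$, which is impossible.
- $C=[3,6]$ and $y\sim e$. Parity gives $r=m_{ye}=4$, so $k=5$. We need $h(T',d)=\varphi/2$, but this number is $\frac12$ or exceeds 2.
- $C=[3,6]$ and $y\not\sim e$. Then $(k,m_{yd})$ is $(3,4)$, $(3,5)$ or $(4,4)$, and $h(k,2;r)=1/(w_{yd}^2-1)$. The only solution is $k=m_{yd}=4$, $r=6$.

We obtain this diagram and its unfolded form, each with two caps. In the relation among the six nodes, $T$ and $T'$ are the two sides. So $q$ and $y$ lie on the same side of the span of $X$, and $p$ is constructed as in §3. This gives **4** polytopes.

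### 7.3. Two cusps: one polytope

The tetrahedron $\{6,0,1,2\}$ has exactly two parabolic triples, and $123$, $560$ are Lannér paths. Let $z$ be the null vector of $T_0$ in which the node 6 has coefficient 1. Let $-\kappa$ be its product with the node 2.

The vector $z$ is proportional to the sum of the nodes 3 and 4. Pairing with the nodes 2 and 5 gives
$$w_{23}w_{56}=\kappa(2+w_{35}).$$
Thus $\kappa<2$. By (F2) the tetrahedron is $[6,3,6]$, $[4,4,4]$ or $[3,6,3]$, with $\kappa=1,\sqrt2,\sqrt3$ respectively.

If $3\sim5$, the path $2356$ gives $w_{23}w_{56}\le2$, which is too small. So $w_{23}w_{56}=2\kappa$ is even, forcing $m_{23}=m_{56}=4$ and $\kappa=1$. By symmetry the relation at the other cusp holds too, so the rank is 5. This gives **1** polytope.

## 8. The case $S=\{0,2\}$

### 8.1. Two cusps: one polytope

The parabolic triples are the paths $601$ and $123$, and $\{0,1,2\}$ is Lannér. At either cusp, proportionality of the null vectors is the same equation:
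$$2(w_{60}+w_{05})(w_{23}+w_{24})=w_{45}(2w_{02}+w_{01}w_{12}).$$
So this equation is necessary, and it suffices for rank 5.

If $m_{01}=3$, then $m_{60}=6$ and $0\not\sim2$, so $T_1$ is not Lannér. Thus $m_{01},m_{12}\in\{4,6\}$. For $m_{01}=6$ the first bracket is 1. For $m_{01}=4$ we have $m_{02}\le3$, and the bracket is $\sqrt2$ or $1+\sqrt2$. In the last case the path $4501$ gives $w_{45}\le\sqrt2$. The second bracket behaves in the same way. Now solve for $w_{45}$.

- The labels $6,6$ give $w_{45}\le\frac23$.
- The labels $4,6$ give $1.15$ or $0.64$, or, with a bracket $1+\sqrt2$, give $1.97$ or $1.09$.
- The labels $4,4$ force $m_{02}=3$. They give $1$, or, with a bracket $1+\sqrt2$, give $1.71$ or $2.91$.

Only the value 1 is admissible. This gives **1** polytope.

### 8.2. A cusp and a gap: eleven polytopes

Let $T=\{a,b,c\}$ be the Lannér triple, let the cusp have components $\{b,c,d\}$ and $\{p,p'\}$, and let $\{d,q\}$ be the gap. Let $k\ge k'$ be the labels from $a$ to $p,p'$, and $i,i'$ those from $q$. Put
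$$\sigma=\omega_k+\omega_{k'},\qquad\tau=\omega_i+\omega_{i'},\qquad\delta=\omega_k\omega_{i'}-\omega_{k'}\omega_i.$$
Both $\sigma$ and $\tau$ are positive, since the facets $a,q$ miss the cusp.

Assume $b\sim d$. The free sets $\{p,a,b,d\}$ and $\{p,a,c,d\}$ leave these possibilities, where $h=h(T,a)$.

| $m_{bc}$ | $(m_{ab},m_{ac})$ | $h$ |
|---|---|---|
| 3 | $(4,3),\ (4,4)$ | $\sqrt2/3,\ 1$ |
| 4 | $(2,5),\ (3,3),\ (3,4),\ (3,5)$ | $0.309,\ 1/\sqrt2,\ 3/2,\ 1.953$ |
| 6 | $(4,2),\ (2,4),\ (2,5)$, or both $\ge3$ | $1,\ 1,\ \varphi$, or $\ge1+\sqrt3$ |

In the first row $bcd$ is a triangle. We have $a\not\sim d$, except that $m_{ad}=3$ is also allowed for $(2,4)$. If $k\ge4$, then $m_{ab}=m_{ac}=3$.

The vector $\tau a-\sigma q$ is orthogonal to the null vector $p+p'$. So its norm equals that of its projection to the span of $b,c,p$:
$$2h\tau^2+\tfrac12\delta^2=2\sigma\tau(w_{aq}+a\cdot q)+\sigma^2(2-q\cdot q).\tag{6}$$
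Here the dot denotes the product of projections to the plane of $b,c$. Equation (6) is equivalent to singularity of the six nodes other than $d$.

Since $H_d\equiv w_{bc}\delta$, we have $\nu(\delta)\ge\frac12$. For $k=3$ this means one of:
$$\delta=0;\qquad k'=2,\ i'=4;\qquad k'=3,\ \{i,i'\}=\{2,4\}.$$

**Case I: $q\not\sim b,c$.** Then $h\tau^2=\sigma^2+\sigma\tau w_{aq}-\delta^2/4$. If $q\sim a$, then $i=k'=2$.

Suppose $\delta\ne0$ and $k=3$. The equation gives $h\le\frac14$, $h=\frac74$ or $h=(1+2\sqrt2)/4$. None of these is in the table.

Suppose $\delta\ne0$ and $k\ge4$. Folding $b,c$ gives $\nu(\delta)\ge\frac34$. This forces $k=4$, $i'\in\{4,8\}$ and $\omega_{k'}\omega_i=0$. Then $h\le\frac12$, $h=\frac32$ or $h=1+\sqrt2$. But here $h$ is $1/\sqrt2$ or $1+\sqrt3$.

So $\delta=0$, $i\ge3$, and $h=\omega_k^2/\omega_i^2\in\{1,\frac12,\varphi^{-2},2\}$. Only $h=1$ is in the table. It occurs for four diagrams $abcd$. For each we have $k=i=3$ and $k'=i'\in\{2,3\}$. This gives 8 solutions.

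**Case II: $q\sim t$, where $\{t,t'\}=\{b,c\}$.** Then (F1) gives $m_{bc}\le4$ and $q\not\sim a,t'$.

If $m_{bc}=3$, parity gives $\delta=0$. So $patq$ is a square of 3's, $\sigma=\tau$ and $h=\sqrt2/3$. But (6) gives $2h>\frac43$.

So $m_{bc}=4$, $m_{qt}=3$, and $i,i',m_{at}\le4$. With $g=2w_{at}+\sqrt2w_{at'}$, equation (6) becomes
$$\tau(2h\tau-g\sigma)=\sigma^2-\tfrac12\delta^2\ge0.$$

| $(m_{at},m_{at'})$ | $(2,5)$ | $(3,3)$ | $(3,4)$ | $(3,5)$ | $(4,3)$ |
|---|---|---|---|---|---|
| $g/2h$ | $3.70$ | $1+\sqrt2$ | $4/3$ | $1.10$ | $\sqrt2$ |

Thus $\tau>\sigma$. Also $\tau\le2\sqrt2$ excludes the first column, so $a\sim t$. If $p$ or $p'$ is joined to both $a$ and $q$, it lies on a square of 3's. Hence $\tau>\sigma$ forces $k=3$, $k'=2$, $i\le3$ and $i'\ge3$. Parity gives $i'=4$.

The equation is now $g/2h=\omega_i+\sqrt2$. Its solutions are $(3,3)$ with $i=3$ and $t=b$ or $c$, and $(4,3)$ with $i=2$ and $t=c$. This gives 3 solutions.

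For existence, let $d+\lambda_bb+\lambda_cc$ be the null vector of $bcd$. Define $d$ by equating it to $\mu(p+p')$, where $\mu\sigma=w_{ad}+\lambda_bw_{ab}+\lambda_cw_{ac}$. Then $w_{dq}=\mu\tau>0$ in Case I, and $w_{dq}=\mu\tau-\lambda_t>0$ in Case II. So there are **11** polytopes.

### 8.3. Two gaps: eight polytopes

Let $T=\{a,b,c\}$ be the Lannér triple. Arrange the other nodes in a cycle $u_1,u_2,u_3,u_4$ whose opposite pairs are the gaps. Two consecutive nodes and any two nodes of $T$ form a free set.

In the relation among $T\cup\{u_1,u_2,u_3\}$, one side contains $T$ and the other contains $u_1,u_3$. So in the plane $T^\perp$, the line through $\bar u_2$ separates $\bar u_1$ from $\bar u_3$. The four projections therefore wind once around the origin. Write the angle between consecutive ones as $90^\circ-\beta$. By (1),
$$\sum\beta(u_j,u_{j+1})=0,\qquad \sin\beta(u,v)=\frac{Q(u,v)-2Dw_{uv}}{\sqrt{R(u)R(v)}},\tag{7}$$
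where $R(u)=4D+Q(u,u)$.

Call a node *attached* if it is joined to $T$. Each gap contains an attached node, since $T^\perp$ is definite. So the attached nodes are two, three or four consecutive ones.

For an attached node $u$ and an unattached neighbour, write $\beta=-\gamma(u)$. This is zero if the two are not joined. For two unattached nodes, $\beta=-\gamma_0$, where $\gamma_0$ is $0^\circ$, $30^\circ$ or at least $45^\circ$. With two or three attached nodes, (7) reads
$$\beta(u,v)=\gamma(u)+\gamma(v)+\gamma_0\quad\text{or}\quad\beta(u,v)+\beta(v,v')=\gamma(u)+\gamma(v').\tag{8}$$

There is no solution if every $\beta$ between attached nodes is positive and less than half of every nonzero $\gamma$. This disposes of most triples. Note that if $m_{bc}\ge6$, then all attachments are at $a$, and $m_{ab},m_{ac}\le4$.

- If $m_{bc}\ge6$ and $a$ has a label 4 in $T$, then $h(T,a)\ge1$. So $\beta<12^\circ$ and $\gamma>26^\circ$.
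- If $m_{bc}\ge6$ and it has none, then $h(T,a)\ge\varphi$ unless $T$ is $[3,7]$, $[3,8]$ or $[3,9]$. So, with these exceptions, $\beta<11^\circ$ and $\gamma>25^\circ$.
- If $T$ is a triangle with labels in $\{4,5\}$, then $\beta<14^\circ$ and $\gamma>28^\circ$.

By folding, $[3,8]$ is covered by the triangle $(3,3,4)$ with all attachments at $a$. For the remaining triples, the table lists all pairs allowed by (F1), up to symmetry of $T$. The angles come from (7) and are rounded to $0.01^\circ$.

A letter names the node of attachment, with label 3 unless a subscript is given. The letter $e$ means attachment to both $a$ and $c$. A star means that the two attached nodes are joined, necessarily by label 3. Successive values of $\gamma$ belong to the joining labels $3,4,5$. A node in position $a_5$ admits only $\gamma=0$.

| $m_{ab},m_{ac},m_{bc}$ | $\beta$ | Nonzero $\gamma$ |
|---|---|---|
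| 3,2,7 | $aa$ 25.63; $aa_4$ 30.74 | $a$ 22.13, 32.19, 37.55; $a_4$ 18.34 |
| 3,2,9 | $aa$ 10.38; $aa_4$ 13.57 | $a$ 26.92, 39.81, 47.10; $a_4$ 24.63 |
| 4,2,5 | $aa$ 21.01; $ab$ **34.49**; $ac$ 33.45, 14.68\*; $ae$ 35.37 | $a$ 23.61, **34.49**; $b$ 18.00; $c$ 21.82; $e$ 14.09 |
| 5,2,5 | $ac$ 24.45, 1.32\* | $a$ 26.23 |
| 3,3,4 | $aa$ 15.14; $aa_4$ 19.20; $ab$ 24.79, 4.13\*; $a_4b$ 31.88; $a_5b$ 34.67; $bb$ 20.28; $bc$ 26.25 | $a$ 25.45, 37.43, 44.06; $a_4$ 22.50; $b$ 23.84, 34.86 |
| 3,3,5 | $aa$ 7.69; $aa_4$ 10.24; $ab$ 19.01, −4.41\*; $a_4b$ **25.64**; $a_5b$ 28.55 | $a$ 27.73, 41.15, 48.85; $a_4$ 25.91; $b$ **25.64** |
| 4,4,3 | $aa$ 11.54; $ab$ 17.02; $bb$ **8.21**; $bc$ 16.60, **−8.21**\* | $a$ 26.57, 39.23; $b$ 27.58, 40.89 |
| 3,4,5 | $aa$ 4.66; $ab$ 14.34, −11.75\*; $ac$ 14.47 | $a$ 28.64, 42.67; $b$ 28.08; $c$ 27.26 |
| 3,5,5 | $ab$ 12.83, −14.17\* | $a$ 28.89 |

Test (8) in each row. Four attached nodes need testing only in the four rows with a negative entry. Rounding changes any sum by at most $0.02^\circ$.

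Unless the nonzero terms are bold entries cancelling in pairs, the equation fails by more than $0.1^\circ$, with one exception. In row 3,4,5 we must compare $2\beta(a,b)=28.681^\circ$ with $\gamma(a)=28.637^\circ$, and these differ.

The bold cancellations are exact. In row 4,2,5 this follows from $D\,R(b)=4$, and in row 3,3,5 from $D\,R(a_4)=2(2+\varphi)^2$. In row 4,4,3 the sines are $\pm\frac17$. Writing 0 for an unattached node, the solutions are:

- Row 4,2,5: $(a,b,0,0)$ and $(a,b,a,0)$. Both contain the parabolic path $[4,3,4]$.
- Row 3,3,5: $(b,a_4,0,0)$, $(b,a_4,b,0)$ and $(b,a_4,c,0)$. All their vertices are elliptic.
- Row 4,4,3: $(b,b,c,0)$, $(b,b,c,c)$ and $(b,b,b,c)$. All contain a parabolic square.

In each case (7) lets us place the four projections in the plane. Opposite projections form an obtuse angle, so by (1) opposite nodes have negative product. This gives **8** polytopes, of which **3** are compact.

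## 9. Conclusion

Adding the counts of §§2–8 gives
$$13+283+0+(2+8)+(0+4+1)+(1+11+8)=331$$
polytopes. Their diagrams are pairwise distinct, and by (F4) each diagram determines its polytope. Exactly $29+8+3=40$ are compact, and the other 291 are not. ∎
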